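# Efficient Inference in Annotated Graph Models with Unrestricted Degree Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logistic models for directed networks with covariates give each of the $n$ nodes two nuisance parameters. Existing theory for the covariate effects restricts these parameters, requires a fairly dense network, or gives no efficiency guarantee. We leave the node parameters arbitrary and show that what matters is the largest expected degree $\Delta$, rather than the number of nodes. If the Fisher information for the covariate effects is of larger order than $\Delta$, the maximum likelihood estimator conditional on the degrees is asymptotically normal and efficient. This holds at every level of sparsity and allows reciprocity. The order of the condition is sharp for all estimators. If the information is of larger order than $\Delta^2$ and there is no reciprocity, the ordinary maximum likelihood estimator is already efficient, without a penalty or bias correction. Both results cover networks with bounded expected degrees, in which no node parameter can be estimated consistently.

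## 1 Introduction

Network data often come with covariates, and the analyst wants to know how these affect the formation of links. The obstacle is degree heterogeneity: nodes differ, for unobserved reasons, in how many links they send and receive. Most nodes have few links, so the data say little about any one of them. In the friendship network of 71 lawyers studied by Stein and Leng (2023), the average degree is about eight, and eight lawyers have no incoming or no outgoing link.

Let $A$ be the adjacency matrix of a directed network on $n$ nodes without loops, with out-degrees $b=(b_i)$ and in-degrees $d=(d_j)$. Given covariates $Z_{ij},V_{ij}\in\mathbb R^p$, we study the model

$$
P_\theta(A)\propto\exp(\alpha^Tb+\beta^Td+\gamma^TT),\qquad
T=\sum_{i\ne j}Z_{ij}A_{ij}+\sum_{i<j}V_{ij}A_{ij}A_{ji},\tag{1}
$$

where $\theta=(\alpha,\beta,\gamma)\in\mathbb R^n\times\mathbb R^n\times\mathbb R^p$. The dyads $(A_{ij},A_{ji})$ are independent. If $V=0$, the links are independent with log-odds $\alpha_i+\beta_j+\gamma^TZ_{ij}$. This is the model of Yan et al. (2019), and that of Stein and Leng (2023) with its sparsity assumption removed. The second sum adds reciprocity, which Stein and Leng left open. Taking $Z=0$ and $V=1$ gives the $p_1$ model of Holland and Leinhardt (1981).

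Inference on $\gamma$ is an incidental parameter problem (Neyman and Scott, 1948), and it has been approached in three ways.

The first estimates all parameters and corrects the resulting bias (Fernández-Val and Weidner, 2016; Graham, 2017; Yan et al., 2019). Its theory rests on estimating the node parameters consistently, so the degrees must grow. Yan, Li and Zhang (2026) extend this approach to reciprocity, with node parameters that diverge at a logarithmic rate.

The second assumes that most node parameters are equal (Chen et al., 2021; Stein and Leng, 2023). With $s_0$ exceptional parameters and link probabilities at least $\rho_n$, Stein and Leng obtain inference without debiasing when $s_0\rho_n^{-2}\sqrt{\log n/n}\to0$.

The third removes the node parameters by conditioning, as Andersen (1970) and Chamberlain (1980) did for independent strata. In a network, the likelihood given all degrees does not factorize. One therefore conditions within sets of four nodes, called tetrads (Charbonneau, 2017; Graham, 2017; Jochmans, 2018; see Resende et al., 2025, for counts). These estimators tolerate sparsity but carry no efficiency guarantee. In the $p_1$ model without covariates, Feng et al. (2026) use ratios of four-cycle counts to estimate reciprocity at the optimal rate.

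This leaves open when $\gamma$ can be estimated efficiently if nothing is assumed about the node parameters. Let $\mathcal I$ be the efficient Fisher information for $\gamma$, and let $\Delta$ be one plus the largest expected degree. We prove the following for arbitrary $\alpha$ and $\beta$.

1. If $\mathcal I\gg\Delta$, the full conditional likelihood yields an efficient estimator, with valid Wald and likelihood ratio inference (Theorem 2).
2. If $\mathcal I\gg\Delta^2$ and $V=0$, the same holds for ordinary logistic regression with sender and receiver dummies (Theorem 3).
3. For no constant $K$ is any estimator efficient throughout the range $\mathcal I\ge K\Delta$ (Theorem 4).

For example, suppose that all link probabilities are of order $\rho_n\to0$ and the covariates are nondegenerate. Ordinary maximum likelihood is then efficient as soon as $n^2\rho_n\to\infty$. So the incidental parameter bias known from dense networks disappears in these sparse ones.

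The main step is Theorem 1, which says that conditioning on the degrees loses little information. Comparisons of this kind are classical for independent strata (Lindsay, 1983; Sartori, 2003), where the conditional likelihood factorizes. Our proof combines the degree-preserving switch behind the tetrad and cycle-count estimators with the Hoeffding decomposition. The new ingredient is a weighting of tetrads whose properties are uniform over all $\alpha$ and $\beta$.

### 1.1 Notation

Write $D=(b,d)$, $p_{ij}=P(A_{ij}=1)$ and
$$\Delta=1+\max_i\,(Eb_i\vee Ed_i).$$
The true parameter is $\theta_0=(\alpha_0,\beta_0,\gamma_0)$. Parameters and covariates may depend on $n$, and covariates are treated as fixed. We use $|\cdot|$ for the Euclidean norm, $\mathrm{Id}$ for the identity matrix, $\preceq$ for the positive semidefinite order and $\lambda_{\min}$ for the smallest eigenvalue. The constant $C$ may change between displays. It depends only on the constants in Assumption 1, as do the constants implicit in $\asymp$.

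## 2 Estimation

The degrees are sufficient for $(\alpha,\beta)$. The conditional log-likelihood
$$\ell_c(\gamma)=\gamma^TT(A)-\log\sum_{A':\,D(A')=D(A)}e^{\gamma^TT(A')}$$
is therefore free of them. It is concave, and its maximizer is the *conditional estimator* $\hat\gamma_c$. The sum generally has to be approximated by Monte Carlo. If $V=0$, it reduces to the permanent of a nonnegative matrix, which can be approximated in randomized polynomial time (Jerrum et al., 2004).

The *ordinary estimator* $\hat\gamma_o$ maximizes the concave profile log-likelihood
$$\ell_o(\gamma)=\sup_{\alpha,\beta}\log P_{\alpha,\beta,\gamma}(A).$$
The supremum need not be attained. A node with $b_i=0$ receives $\hat\alpha_i=-\infty$, which removes row $i$ from the regression but keeps column $i$. Zero in-degrees are treated in the same way.

Let $S$ be the residual of the population linear regression of $T$ on $D$ and a constant. This is the efficient score for $\gamma$. Define
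$$\mathcal I=\mathrm{Var}(S),\qquad \mathcal J=E\,\mathrm{Var}(T\mid D),\qquad X=\mathcal I^{-1/2}S,$$
the last when $\mathcal I$ is invertible. Thus $\mathcal I^{-1}$ is the Cramér–Rao bound for $\gamma$ in model (1), and $\mathcal J$ is the information in $\ell_c$. Their difference is $\mathcal I-\mathcal J=\mathrm{Var}\{E(S\mid D)\}$.

## 3 Theory

There is one general assumption, and it does not involve $\alpha_0$ or $\beta_0$.

**Assumption 1.** The dimension $p$ is fixed, and $|Z_{ij}|$, $|V_{ij}|$ and $|\gamma_0|$ are at most a constant $B$.

Each estimator also needs a condition that balances information against the largest degree.

**Assumption B1.** $\lambda_{\min}(\mathcal I)/\Delta\to\infty$.

**Assumption B2.** $\lambda_{\min}(\mathcal I)/\Delta^2\to\infty$.

Since $\Delta\le n$, Assumption B1 holds whenever the information per node diverges. If expected degrees are bounded, both assumptions say only that the total information diverges.

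### 3.1 The information lost by conditioning

**Theorem 1.** *Let Assumption 1 hold. For every $\epsilon>0$ there is a constant $C_\epsilon$, depending only on $\epsilon$ and $B$, such that for all $n$ and all $\alpha_0,\beta_0\in\mathbb R^n$,*
$$0\preceq\mathcal I-\mathcal J\preceq\epsilon\,\mathcal I+C_\epsilon\Delta\,\mathrm{Id}.$$

The idea is as follows. A function of the degrees is unchanged when the links $i\to j$, $k\to l$ are replaced by $i\to l$, $k\to j$. Its first-order Hoeffding coefficients $c_{ij}$ therefore satisfy $c_{ij}+c_{kl}=c_{il}+c_{kj}$ up to higher-order terms. These terms are small on average, because each is shared by few tetrads. Hence $c_{ij}$ is nearly of the form $\phi_i+\psi_j$, and the function is nearly orthogonal to $S$.

### 3.2 Inference by conditional likelihood

**Theorem 2.** *Let Assumptions 1 and B1 hold. With probability tending to one, $\hat\gamma_c$ exists and is unique. Moreover:*

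1. $\mathcal I^{1/2}(\hat\gamma_c-\gamma_0)=X+o_P(1)\xrightarrow{d}N(0,\mathrm{Id})$;
2. $-\mathcal I^{-1/2}\,\nabla^2\ell_c(\hat\gamma_c)\,\mathcal I^{-1/2}\xrightarrow{P}\mathrm{Id}$;
3. $2\{\ell_c(\hat\gamma_c)-\ell_c(\gamma_0)\}\xrightarrow{d}\chi^2_p$.

The eigenvalues of $\mathcal I$ may grow at different rates, as they do for homophily and reciprocity in a sparse network. By parts 2 and 3, the user need not know these rates.

### 3.3 Inference by ordinary likelihood

**Theorem 3.** *Let $V=0$ and let Assumptions 1 and B2 hold. Then*
$$\nabla\ell_o(\gamma_0)=S+O_P(\Delta),\tag{2}$$
*and all conclusions of Theorem 2 hold for $\hat\gamma_o$ and $\ell_o$.*

So the usual logistic regression output for $\gamma$ is valid, even if most node parameters are estimated as $-\infty$. The order in Assumption B2 cannot be relaxed. Dense networks have $\mathcal I\asymp n^2\asymp\Delta^2$, and there the bias of $\hat\gamma_o$ is in general comparable to its standard error (Yan et al., 2019).

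### 3.4 Optimality

**Theorem 4.**

(a) *Under Assumptions 1 and B1, there are parameters $\theta_h$, $h\in\mathbb R^p$, with covariate part $\gamma_h=\gamma_0+\mathcal I^{-1/2}h$, such that*
$$\log\frac{dP_{\theta_h}}{dP_{\theta_0}}=h^TX-\tfrac12|h|^2+o_P(1).$$
*Hence $\hat\gamma_c$ is locally asymptotically minimax for every bounded continuous bowl-shaped loss applied to $\mathcal I^{1/2}(\hat\gamma_c-\gamma_h)$. So is $\hat\gamma_o$ under the conditions of Theorem 3.*

(b) *Let $p=1$, $V=0$ and $Z_{ij}=(-1)^{i+j}$, and fix any $K<\infty$. No estimator $\tilde\gamma$ satisfies $\mathcal I^{1/2}(\tilde\gamma-\gamma_0)\xrightarrow{d}N(0,1)$ along all parameter sequences with $|\gamma_0|\le2$, $\mathcal I\to\infty$ and $\liminf\mathcal I/\Delta\ge K$.*

## 4 Examples

The balancing assumptions are easy to read when covariates are drawn independently across pairs, as in Stein and Leng (2023). Put
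$$W=\sum_{i\ne j}e^{-|\alpha_{0,i}+\beta_{0,j}|}\asymp\sum_{i\neq j}p_{ij}(1-p_{ij}).$$
The covariates affect $\Delta$ only through a bounded factor.

**Proposition 5.** *Let $V=0$ and let Assumption 1 hold. Suppose that the $Z_{ij}$ are independent, with $\mathrm{Var}(Z_{ij})\succeq c_0\mathrm{Id}$ for a constant $c_0>0$. If $W/\Delta\to\infty$, then $c_0W/C\le\lambda_{\min}(\mathcal I)\le CW$ with probability tending to one.*

If link probabilities stay away from one, Assumption B1 thus says that no node carries a fixed fraction of the links. The first two examples use such covariates.

**Comparable degrees.** Let $p_{ij}\asymp\rho_n$ and $p_{ij}\le1/2$. Assumption B1 reads $n^2\rho_n\to\infty$. This is necessary even for consistency, since otherwise the empty network keeps a nonvanishing probability under every $\gamma$. Assumption B2 adds only $\rho_n\to0$.

**Power laws.** Let $e^{\alpha_{0,i}}=e^{\beta_{0,i}}=n^{-1/2}(n/i)^{1/(\tau-1)}$. For $\tau>2$ we have $W\asymp n$ and $\Delta=O(n^{1/(\tau-1)})$. For $\tau=2$ we have $W\asymp n\log^2n$. So B1 holds for all $\tau\ge2$, and B2 holds for $\tau>3$.

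**Reciprocity.** In the $p_1$ model with $p_{ij}\asymp\rho_n$ and $p_{ij}\le1/2$, the dyadwise variance formula behind (5) below gives $\mathcal I\asymp n^2\rho_n^2$. Assumption B1 then says exactly that the expected number of mutual pairs diverges.

## 5 Discussion

Efficient inference on covariate effects needs neither sparse node parameters nor a dense network. The results have three limits.

- They concern $\gamma$ only. A global intercept and covariates of the form $\phi_i+\psi_j$ are absorbed by the node parameters.
- Assumption 1 keeps reciprocity bounded, whereas Feng et al. (2026) allow it to diverge.
- When B1 fails, Theorem 4 rules out attaining the Cramér–Rao bound in general, but we do not determine the best attainable variance.

## Appendix A. Proof of Theorem 1

### A.1 Dyadic statistics

Place row $i$ at $x_i=\alpha_{0,i}$ and column $j$ at $y_j=-\beta_{0,j}$ on the real line. Let $w_{ij}=e^{-|x_i-y_j|}$ for all $i,j$, including $i=j$. For $i\ne j$, put $Y_{ij}=A_{ij}-1\{x_i>y_j\}$. This appendix uses only that the dyads are independent and that each of the four states of a dyad has probability
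$$\asymp\ \exp\{(x_i-y_j)Y_{ij}+(x_j-y_i)Y_{ji}\}=w_{ij}^{|Y_{ij}|}w_{ji}^{|Y_{ji}|}.\tag{3}$$
In particular $p_{ij}\asymp1\wedge e^{x_i-y_j}$.

Let $x^*=\max_ix_i$, $y_*=\min_jy_j$, $\lambda_i=1\wedge e^{x_i-y_*}$ and $\lambda_j'=1\wedge e^{x^*-y_j}$. Then
$$w_{ij}\le\lambda_i\wedge\lambda'_j,\qquad \sum_i\lambda_i+\sum_j\lambda_j'\le C\Delta.\tag{4}$$
The second bound follows by considering the expected degrees of the column at $y_*$ and the row at $x^*$.

An *array* $f=(c,v)$ consists of an $n\times n$ matrix $c$ and numbers $v_{ij}=v_{ji}$, $i\ne j$. We identify $c$ with $(c,0)$. Let $[f]$ be the centred version of
$$\sum_{i\ne j}c_{ij}Y_{ij}+\sum_{i<j}v_{ij}Y_{ij}Y_{ji}.$$
Every centred sum of functions of single dyads has this form. Call $c$ *additive* if $c_{ij}=\phi_i+\psi_j$. The variables $[c]$ with $c$ additive are exactly the centred linear functions of $D$.

Let $\|f\|_\infty$ be the largest absolute entry of $f$, and for $a\ge1$ put
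$$\|f\|_a^a=\sum_{i,j}w_{ij}|c_{ij}|^a+\sum_{i<j}w_{ij}w_{ji}|v_{ij}|^a,\qquad
\langle f,f'\rangle=E\,[f][f']+\sum_iw_{ii}c_{ii}c'_{ii}.$$
Before centring, each dyad's term vanishes at $Y_{ij}=Y_{ji}=0$, a state of probability at least $1/C$. Its variance is therefore comparable to its second moment. Applying (3) to each dyad gives
$$\langle f,f\rangle\asymp\|f\|_2^2,\qquad|\langle f,f'\rangle|\le C\|f\|_\infty\|f'\|_1.\tag{5}$$

### A.2 A weighted system of tetrads

For $t\in\mathbb R$ let $R(t)=\sum_ie^{-|x_i-t|}$, $\tilde R(t)=\sum_je^{-|y_j-t|}$ and $M(t)=R(t)\tilde R(t)$. Define the probability vectors
$$\pi_t(i)=e^{-|x_i-t|}/R(t),\qquad\kappa_t(j)=e^{-|y_j-t|}/\tilde R(t).$$
By the triangle inequality,
$$M(t)\pi_t(i)\kappa_t(j)\le w_{ij},\quad\text{with equality if $t$ lies between $x_i$ and $y_j$.}\tag{6}$$

**Windows.** Put $t_0=x^*\wedge y_*$. Let $t_r$ be the first $t\in[t_{r-1},x^*]$ with
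$$t-t_{r-1}-|\log R(t)-\log R(t_{r-1})|=\log2,$$
or $t_r=x^*$ if there is none. Stop at the first $N\ge1$ with $t_N=x^*$. Window $r$ is $[t_{r-1},t_r]$. It is called *full* if $r<N$, and then its length is at least $\log2$. For any real $t$, let $r(t)=1+\#\{1\le r<N:t_r<t\}$.

The function $\log R$ is 1-Lipschitz. This has two consequences.

(W1) For any $y$, the function $H_y(t)=e^{-|t-y|}R(t)$ is nonincreasing as $t$ moves away from $y$. It shrinks by a factor of at least two across each full window lying on one side of $y$. It also bounds the sum of $e^{-|x_i-y|}$ over the rows for which $t$ lies between $y$ and $x_i$.

(W2) Let $s,s'$ be the endpoints of a window, with $R(s)\ge R(s')$. Then $\frac12\pi_s\le\pi_t\le2\pi_{s'}$ for all $t$ in the window. Indeed, $R(s)\ge\frac12e^{|s-s'|}R(s')$ by construction, so
$$\tfrac12e^{|t-s'|}R(s')\le R(t)\le2e^{-|t-s|}R(s).$$

For window $r$, with $s$ as in (W2), let $\bar\pi_r$ be $\pi_s$ conditioned on $\{i:|r(x_i)-r|\le2\}$. By (W1) with $y=s$, the excluded rows have $\pi_s$-mass at most $1/4$ on each side. Hence $\bar\pi_r\le4\pi_t$ throughout window $r$.

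Each row lies in the support of at most five $\bar\pi_r$. For $r\ge4$, the support of $\bar\pi_r$ contains only rows with $x_i>t_0=y_*$, which have $\lambda_i=1$. So $N\le C\Delta$ by (4).

**Atoms.** An atom $\omega=(\sigma,t,\mu,\mu')$ consists of a mass, a location and two probability vectors on the rows. We use two kinds:

- for each row $i$, the atom $(\pi_t(i),t,\delta_i,\bar\pi_{r(x_i)})$ with $t=x_i\vee t_0$, where $\delta_i$ is the point mass at $i$;
- for each $1\le r<N$, the atom $(1,t_r,\bar\pi_{r+1},\bar\pi_r)$.

Assign each atom to window $r(t)$. By (W2), each window receives total mass at most 3. Every atom has $\sigma\mu\le4\pi_t$ and $\mu'\le4\pi_t$. For a given row $i$, at most six atoms have $\mu(i)>0$, and those with $\mu'(i)>0$ belong to at most five windows. Therefore
$$\sum_\omega\frac{\sigma\{\mu(i)+\mu'(i)\}}{\pi_t(i)}\le C\quad\text{for every }i.\tag{7}$$

**Tetrads.** A tetrad $q=(\omega,i,k,j,l)$ consists of an atom, two rows $i,k$ and two columns $j,l$, not necessarily distinct. Its cells are $ij$, $il$, $kj$ and $kl$. Define
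$$\nu(q)=\sigma M(t)\,\mu(i)\mu'(k)\kappa_t(j)\kappa_t(l),\qquad
\partial c(q)=c_{ij}-c_{kj}-c_{il}+c_{kl}.$$
For a function $G$ on tetrads, $\|G\|_a$ denotes its $L^a(\nu)$ norm. The location of the atom of row $i$ lies between $x_i$ and every $y_j$. So, by (6), the tetrads with this atom and first column $j$ have total weight exactly $w_{ij}$.

**Lemma 6.**

(a) *The tetrads containing a given cell $ij$ have total weight at most $Cw_{ij}$. In particular $\|\partial c\|_2\le C\|c\|_2$.*

(b) *There is a linear map $\mathcal R$ from functions on tetrads to matrices such that $c-\mathcal R\partial c$ is additive for every $c$, and $\|\mathcal RG\|_a\le3a\|G\|_a$ for all $a\ge1$.*

*Proof.* (a) The total weight is at most $2\sum_\omega\sigma\{\mu(i)+\mu'(i)\}M(t)\kappa_t(j)$. Apply (6) and (7).

(b) Put $G_\omega(j)=\sum_{i,k,l}\mu(i)\mu'(k)\kappa_t(l)G(\omega,i,k,j,l)$. Write $G^i(j)$ for this quantity at the atom of row $i$, and $G_r(j)$ at the $r$th atom of the second kind. Define
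$$(\mathcal RG)_{ij}=G^i(j)+\sum_{r<r(x_i)}G_r(j)-\sum_{r<r(y_j)}G_r(j).\tag{8}$$

Let $G=\partial c$ and $\bar c_r(j)=\sum_k\bar\pi_r(k)c_{kj}$. Up to terms not depending on $j$, we have $G^i(j)=c_{ij}-\bar c_{r(x_i)}(j)$ and $G_r(j)=\bar c_{r+1}(j)-\bar c_r(j)$. The first sum in (8) telescopes, and the second depends only on $j$. So $\mathcal R\partial c-c$ is additive.

For general $G$, the first term of (8) has norm at most $\|G\|_a$ by Jensen's inequality. For the rest, fix $j$ and put $r_0=r(y_j)$ and $H_r=H_{y_j}(t_r)=M(t_r)\kappa_{t_r}(j)$. By (W1), the rows with $r(x_i)=r'+1>r_0$ have $\sum_iw_{ij}\le H_{r'}$. Also $H_{r'}\le2^{r-r'}H_r$ for $r_0\le r\le r'$. The contribution of all these rows to the $a$th power of the norm is at most
$$\sum_{r'\ge r_0}\Big(\sum_{r=r_0}^{r'}2^{(r-r')/a}H_r^{1/a}|G_r(j)|\Big)^a\le(2a)^a\sum_{r\ge r_0}H_r|G_r(j)|^a.$$
Here we used Young's convolution inequality and $(1-2^{-1/a})^{-1}\le2a$. The rows with $r(x_i)<r_0$ give the same bound with the sum over $r<r_0$. Finally $\sum_{j,r}H_r|G_r(j)|^a\le\|G\|_a^a$ by Jensen's inequality. ∎

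### A.3 Functions of the degrees are nearly additive to first order

**Lemma 7.** *Let $g$ be a function of $D$ with $Eg=0$ and $Eg^2=1$. Write its projection onto sums of functions of single dyads as $[\hat g]$, where $\hat g=(c,v)$ and $c_{ii}=0$. For every $\eta\in(0,1)$ there are arrays $f_1,f_2$ such that $\hat g-f_1-f_2$ is additive and*
$$\|f_1\|_2\le C\sqrt\eta,\qquad\|f_2\|_2\le C,\qquad\|f_2\|_1\le C\sqrt{\Delta/\eta}.$$

*Proof.* Call a tetrad *good* if it meets all of the following conditions, and *bad* otherwise:

1. $i,k,j,l$ are four distinct nodes;
2. $M(t)\ge1/\eta$;
3. $M(t)\pi_t(i)\ge\lambda_i/\eta$, and likewise for $k$;
4. $M(t)\kappa_t(j)\ge\lambda'_j/\eta$, and likewise for $l$.

**Step 1: the bad tetrads have total weight at most $C\Delta/\eta$.**

Condition 2 fails on weight at most $3N/\eta$. By (7), condition 3 fails at a given row $i$ on weight at most $C\lambda_i/\eta$. Condition 4 fails at a given column $j$ on weight at most
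$$2\sum_\omega\sigma H_{y_j}(t)\,1\{H_{y_j}(t)<\lambda_j'/\eta\}\le C\lambda'_j/\eta,$$
because each window has mass at most 3 and $H_{y_j}$ decays geometrically across windows. By (4), these bounds sum to at most $C\Delta/\eta$.

Given the atom, the four indices are independent, and $k,j,l$ have laws bounded by $4\pi_t,\kappa_t,\kappa_t$. So condition 1 fails on weight at most
$$C\sum_\omega\sigma M(t)\big\{\max_i\pi_t(i)+\max_j\kappa_t(j)\big\}.$$
If $x^*\le y_*$, there is one window, and this is at most $C\Delta$ by (6) and (4). Otherwise, bound it by $C\sum_\omega\sigma\{\tilde R(t)+R(t)\}$. All atoms then lie in $[y_*,x^*]$, with bounded mass on each unit interval. Hence $\sum_\omega\sigma e^{-|x_i-t|}\le C\lambda_i$ and $\sum_\omega\sigma e^{-|y_j-t|}\le C\lambda'_j$, and (4) applies again.

**Step 2: the switch.** We claim that
$$\sum_{q\text{ good}}\nu(q)\big\{\partial c(q)^2+w_{ji}v_{ij}^2\big\}\le C\eta.\tag{9}$$
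Let $g=\sum_Fg_F$ be the Hoeffding decomposition over sets $F$ of dyads, so that $\sum_FEg_F^2=1$. Fix a good tetrad. Consider two states $A^+$ and $A^-$ of its four dyads. In $A^+$ we have $A_{ij}=A_{kl}=1$ and $A_{il}=A_{kj}=0$, and in $A^-$ the opposite. In both, the reverse links satisfy $Y_{ji}=Y_{li}=Y_{jk}=Y_{lk}=0$.

The two states contribute the same degrees. Since the other dyads are independent of these four, $E(g\mid A^+)=E(g\mid A^-)$. In the difference of the two sides, the terms with $|F|=1$ sum to $\partial c(q)$.

Let $P_F$ be the smaller of the probabilities of the restrictions of $A^+$ and $A^-$ to $F$. Then $g_F(A^\pm)^2\le Eg_F^2/P_F$, and so
$$\partial c(q)^2\le C\,\mathcal E(q),\qquad\mathcal E(q)=\sum_FEg_F^2/P_F.$$
The sum is over subsets $F$ of the four dyads with $|F|\ge2$.

Now repeat the argument with $Y_{ji}$ set to its nonzero value in both states. The first-order terms sum to $\partial c(q)\pm v_{ij}$, and the probabilities are at least $w_{ji}P_F/C$. Hence also $w_{ji}v_{ij}^2\le C\mathcal E(q)$.

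To obtain (9), it suffices to show that $\sum\nu(q)/P_F\le C\eta$ for each fixed $F$, where the sum is over the good tetrads containing $F$. The nodes of $F$ can be given their roles in boundedly many ways, so we fix the roles. There are three cases.

*The set $F$ touches all four nodes.* By (3), $P(A^+)\asymp P(A^-)$ and $P(A^+)P(A^-)\asymp w_{ij}w_{il}w_{kj}w_{kl}$. With (6), this gives
$$P_F\ge M(t)^2\pi_t(i)\pi_t(k)\kappa_t(j)\kappa_t(l)/C.$$
Thus $\nu(q)/P_F\le C/M(t)\le C\eta$, and at most six atoms contribute.

*The set $F$ consists of the two dyads of one row,* say row $i$. A state of the dyad $\{i,l\}$ with $Y_{li}=0$ has probability at least $w_{il}/C$. If also $A_{il}=0$, its probability is at least $w_{il}/(C\lambda_i)$. Indeed, either $x_i>y_l$ and $\lambda_i=1$, or the probability is at least $1/C$ while $w_{il}\le\lambda_i$.

In each of $A^\pm$, one of the two links is absent. So $P_F\ge w_{ij}w_{il}/(C\lambda_i)$. Summing over $k$ and over the atoms that satisfy condition 3 for $i$, and using (6) and (7), we get
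$$\sum\frac{\nu(q)}{P_F}\le C\sum_\omega\frac{\sigma\mu(i)}{\pi_t(i)}\cdot\frac{\lambda_i}{M(t)\pi_t(i)}\le C\eta.$$
For row $k$, replace $\mu$ by $\mu'$.

*The set $F$ consists of the two dyads of one column,* say column $j$. In the same way, $P_F\ge w_{ij}w_{kj}/(C\lambda_j')$. Summing over $l$ gives at most $C\lambda_j'/\{M(t)\kappa_t(j)\}\le C\eta$ for each of at most six atoms. This proves (9).

**Step 3: the decomposition.** For $i<j$, consider the tetrads with the atom of row $i$ and first column $j$. Let $\chi_{ij}$ be the fraction of their total weight $w_{ij}$ that is bad. Put
$$f_1=\big(\mathcal R(1_{\rm good}\partial c),\,(1-\chi)v\big),\qquad f_2=\big(\mathcal R(1_{\rm bad}\partial c),\,\chi v\big).$$
Then $\hat g-f_1-f_2=c-\mathcal R\partial c$ is additive. Lemma 6 and (9) give the bound on $f_1$. Since $\|\hat g\|_2\le C$ by (5), Lemma 6 also gives $\|f_2\|_2\le C$. Finally, Lemma 6 with $a=1$ and the Cauchy–Schwarz inequality give $\|f_2\|_1\le C\nu(\text{bad})^{1/2}\|\hat g\|_2$. Apply Step 1. ∎

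### A.4 Completing the proof

Let $f^0=(c^0,v^0)$ be an array with $\|f^0\|_\infty\le C$. Let $I$ be the residual variance of $[f^0]$ after linear regression on $D$, and let $J=E\,\mathrm{Var}([f^0]\mid D)$.

Let $f=(z,v^0)$ minimize $\langle f,f\rangle$ subject to $z-c^0$ being additive, and call the minimum $Q$. Then $f$ is orthogonal to all additive matrices, and $J\le I\le Q$. We have no uniform bound on the entries of $z$, so we split off the large ones:
$$z^K_{ij}=\mathrm{sign}(z_{ij})(|z_{ij}|-K)_+.$$
The treatment of $z^K$ below is a discrete version of Lipschitz truncation (Acerbi and Fusco, 1984).

**Proposition 8.** *For all $K>1$ and $\epsilon>0$,*
$$\|\partial z^K\|_\infty\le CK,\qquad\|z^K\|_2^2\le\frac{CQ}{\sqrt{\log K}},\qquad Q-J\le\epsilon I+C_\epsilon\Delta.$$

*Proof.* The first bound follows from $\partial z^K=\partial c^0-\partial(z-z^K)$.

Let $W_K=\sum_{i,j}w_{ij}1\{|z_{ij}|>K\}$. The function $\partial z^K$ vanishes unless the tetrad has a cell with $|z_{ij}|>K$. So $\|\partial z^K\|_2\le CK\sqrt{W_K}$ by Lemma 6(a). Also $\|z^K\|_1\le C\sqrt{QW_K}$ by Cauchy–Schwarz. Since $z^K-\mathcal R\partial z^K$ is additive, (5) gives
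$$\langle z^K,z^K\rangle=\langle f,\mathcal R\partial z^K\rangle-\langle f-z^K,z^K\rangle\le CK\sqrt{QW_K}.$$
The norm $\|z^K\|_2$ is nonincreasing in $K$. Therefore
$$\|z^K\|_2^4\log K\le\int_1^K\|z^s\|_2^4\,\frac{ds}s\le CQ\int_0^\infty sW_s\,ds\le CQ^2.$$
This is the second bound.

Now let $g=E([f]\mid D)$, and suppose that $g\ne0$. Apply Lemma 7 to $g/(Eg^2)^{1/2}$. Since $Eg^2=E([f]g)$,
$$(Eg^2)^{1/2}=\langle f,f_1\rangle+\langle z^K,f_2\rangle+\langle f-z^K,f_2\rangle\le C\Big(\sqrt{\eta Q}+\|z^K\|_2+K\sqrt{\Delta/\eta}\Big).$$
The resulting bound is trivial if $g=0$. By (4), $\sum_iw_{ii}z_{ii}^2\le CK^2\Delta+2\|z^K\|_2^2$. Hence
$$Q-J=Eg^2+\sum_iw_{ii}z_{ii}^2\le C\{\eta+(\log K)^{-1/2}\}Q+CK^2\Delta/\eta.$$
Choose $\eta$ and $K$ so that the coefficient of $Q$ is at most $(\epsilon\wedge1)/2$. Then $Q\le2I+C_\epsilon\Delta$, and the third bound follows. ∎

*Proof of Theorem 1.* For a unit vector $u$, we have $u^T(T-ET)=[f^0]$ with $\|f^0\|_\infty\le2B$. For this array, $I=u^T\mathcal Iu$ and $J=u^T\mathcal Ju$. Apply Proposition 8. ∎

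## Appendix B. Proof of Theorem 2

Take any sequence of unit vectors $u$, and use the notation of Section A.4 for $u^TT$. By B1 and Proposition 8, $Q/I\to1$. Set $K=(I/\Delta)^{1/4}$, so that $K\to\infty$ and $K^2\Delta=o(I)$. Define
$$U=\frac{u^TS}{\sqrt I},\qquad U^\flat=\frac{[f-z^K]}{\sqrt I},\qquad U^\sharp=U^\flat+\frac{[\mathcal R\partial z^K]}{\sqrt I}.$$

**Lemma 9.** *For every fixed real $t$:*

(a) *$U^\sharp-U$ is an affine function of $D$, and both $U^\flat-U$ and $U^\sharp-U$ tend to zero in $L^2$;*

(b) *$Ee^{tU^\flat}\to e^{t^2/2}$ and $Ee^{tU^\sharp}=O(1)$;*

(c) *$E(e^{tU}\mid D)\to e^{t^2/2}$ in probability.*

*Proof.* (a) The variable $[f]-u^TS$ is a centred linear function of $D$. It is orthogonal to $S$, so its variance is at most $Q-I=o(I)$. The matrix $z^K-\mathcal R\partial z^K$ is additive. Both of its terms have squared norm $o(I)$, by Proposition 8 and Lemma 6.

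(b) The variable $U^\flat$ is a sum of independent centred terms bounded by $CK/\sqrt I\to0$, and its variance tends to one. This gives the first claim.

For $c'=\mathcal R\partial z^K$ and integers $a\ge2$, Lemma 6 and Proposition 8 give $\|c'\|_a^a\le(Ca)^aK^{a-2}I$. The $a$th absolute moments of the dyad terms of $[c']$ sum to at most $C^a\|c'\|_a^a$. Thus
$$\log Ee^{t[c']/\sqrt I}\le\sum_{a\ge2}\frac{(C|t|a)^a}{a!}\Big(\frac K{\sqrt I}\Big)^{a-2}=O(1).$$
The second claim follows by Cauchy–Schwarz.

(c) For $|s|\le|t|$, let $P_s$ have density proportional to $e^{sU^\flat}$ with respect to $P$. Under $P_s$ the dyads are independent, and their state probabilities change by factors $1+o(1)$, uniformly. So (3) still holds. The variance of every sum of functions of single dyads also changes by a factor $1+o(1)$, as does $\Delta$.

By (a), both the $P_s$-variance of $U^\flat$ and its residual variance after linear regression on $D$ therefore tend to one. Apply Proposition 8 under $P_s$ to the bounded array $(f-z^K)/K$. Since $K^2\Delta=o(I)$, it gives
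$$\mathrm{Var}_s\{E_s(U^\flat\mid D)\}\to0\quad\text{uniformly in }|s|\le|t|.$$

The derivative in $s$ of the log-probability of $D$ is $E_s(U^\flat\mid D)-E_sU^\flat$. Integrating over $s$ shows that the laws of $D$ under $P_t$ and $P$ are at total variation distance $o(1)$. Equivalently,
$$E(e^{tU^\flat}\mid D)\big/Ee^{tU^\flat}\to1\quad\text{in }L^1.$$
By (a), (b) and uniform integrability, $E|e^{tU^\sharp}-e^{tU^\flat}|\to0$. So $E(e^{tU^\sharp}\mid D)\to e^{t^2/2}$ in probability. Finally, $U-U^\sharp$ is a function of $D$ and is $o_P(1)$. ∎

*Proof of Theorem 2.* For fixed $h\ne0$, the variable $h^TX/|h|$ is of the form $U$. Lemma 9 shows that $X\xrightarrow{d}N(0,\mathrm{Id})$ and that
$$\Psi(h):=\log E(e^{h^TX}\mid D)\xrightarrow{P}|h|^2/2.$$
Since $T-S$ is a function of $D$,
$$\ell_c(\gamma_0+\mathcal I^{-1/2}h)-\ell_c(\gamma_0)=h^TX-\Psi(h).$$

Every subsequence has a further subsequence along which $\Psi(h)$ converges almost surely at all rational $h$. By convexity, it then converges at all $h$. Moment generating functions that converge on $\mathbb R^p$ are locally bounded on $\mathbb C^p$, so by Vitali's theorem they converge locally uniformly with all derivatives. Hence $\Psi(h)-|h|^2/2$ and its first two derivatives tend to zero in probability, uniformly on compact sets.

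As $X=O_P(1)$, the concave function $h^TX-\Psi(h)$ has, with probability tending to one, a unique maximizer, equal to $X+o_P(1)$. Its Hessian there is $-\mathrm{Id}+o_P(1)$, and its maximum is $|X|^2/2+o_P(1)$. These are the three claims. ∎

## Appendix C. Proof of Theorem 3

Here $V=0$, and sums over pairs exclude $i=j$.

### C.1 Fitting small degrees

**Lemma 10.** *There is a constant $C_0$ with the following property. Let $|\gamma|\le B+1$. Let $(r_i)$ and $(s_j)$ be the row and column sums of a matrix in $[0,1]^{n\times n}$ with zero diagonal and total sum*
$$m\ge C_0\{1+\max_i(r_i\vee s_i)\}^2.$$

(a) *There are $\alpha_i,\beta_j\in[-\infty,\infty)$, with $e^{\alpha_i}\asymp r_i/\sqrt m$ and $e^{\beta_j}\asymp s_j/\sqrt m$, for which the expected degrees are $(r,s)$. The link probabilities satisfy $p_{ij}\asymp r_is_j/m$ and $p_{ij}\le1/2$.*

(b) *Regress a coordinate of $Z$ on additive matrices with weights $p_{ij}(1-p_{ij})$. On the cells of positive weight, the residuals are bounded by $C$.*

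*Proof.* (a) Suppose first that all off-diagonal entries lie in $(0,1)$. Then $(r,s)$ lies in the relative interior of the convex hull of the values of $D$, so it is the mean of $D$ for some finite $(\alpha,\beta)$. Use the notation of Section A.1 for these parameters.

If $x^*\ge y_*$, then $p_{ij}\le C\lambda_i\lambda_j'$, so $m\le C\Delta^2$ by (4). This is impossible for large $C_0$. Hence $x^*<y_*$ and $p_{ij}\asymp e^{\alpha_i+\beta_j}$.

Normalize so that $\sum_ie^{\alpha_i}=\sum_je^{\beta_j}=\varsigma$. Then $m\le C\varsigma^2$, while $\varsigma\max_ie^{\alpha_i}=\sum_j\lambda_j'\le C\Delta$. So $e^{\alpha_i}\le\varsigma/2$, and likewise $e^{\beta_j}\le\varsigma/2$. It follows that $r_i\asymp\varsigma e^{\alpha_i}$, $s_j\asymp\varsigma e^{\beta_j}$ and $m\asymp\varsigma^2$, which gives (a).

For a general matrix, double $C_0$, approximate the matrix by matrices of the first kind, and take a subsequential limit of $(e^{\alpha_i},e^{\beta_j})$.

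(b) Write the residuals as $Z_{ij}-\phi_i-\psi_j$. The normal equations make $\phi_i$ an average of $Z_{ij}-\psi_j$, with weights at least $s_j/(Cm)$ for $j\ne i$. Any two of these weight vectors share mass at least $1/C$. Writing osc for maximum minus minimum, we get
$$\mathrm{osc}\,\phi\le2B+(1-1/C)\,\mathrm{osc}\,\psi.$$
The same holds with $\phi$ and $\psi$ exchanged. So the residuals have bounded oscillation, and their weighted mean is zero. ∎

From now on $r_i=Eb_i$, $s_j=Ed_j$ and $m=\sum_ir_i$. Since $\mathcal I\preceq Cm\,\mathrm{Id}$, Assumption B2 gives $m/\Delta^2\to\infty$. So Lemma 10 describes the true probabilities.

Next, $\sum_ib_i/m\to1$ in probability, and $E\sum_i(b_i-r_i)^4\le3m\Delta=o(m^2)$. The same holds for $d$. The largest observed degree is therefore $o_P(\sqrt m)$. With probability tending to one, Lemma 10 also applies to $(b,d)$, and we work on this event. The parameters it provides solve the likelihood equations, so they attain the supremum in $\ell_o(\gamma)$.

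### C.2 The profile score

Put $\xi_i=b_i/r_i$, $\zeta_j=d_j/s_j$ and $q_{ij}=p_{ij}\xi_i\zeta_j$. Then $q_{ij}\asymp b_id_j/m$ and $\max q_{ij}=o_P(1)$. For a vector $u$ indexed by rows, a vector $v$ indexed by columns and a matrix $\tau$, write
$$\|u\|^2=\sum b_iu_i^2,\qquad\|v\|^2=\sum d_jv_j^2,\qquad\|\tau\|^2=\sum q_{ij}\tau_{ij}^2.$$

**Three estimates.** For nonrandom $k_{ij}$ with $|k_{ij}|\le Cp_{ij}$,
$$\sum k_{ij}(\xi_i-1)(\zeta_j-1)=O_P(1),\qquad
\Big|\sum k_{ij}u_i\xi_i(\zeta_j-1)\Big|\le O_P(1)\|u\|.\tag{10}$$
The second bound is uniform in $u$, and it has an analogue for columns.

The first sum is a quadratic form in the variables $A_{ij}-p_{ij}$ with coefficients at most $C/m$. Its off-diagonal part has bounded variance, and its diagonal part has bounded mean absolute value.

The second sum is $\sum_iu_ib_iL_i$, where $L_i=r_i^{-1}\sum_jk_{ij}(\zeta_j-1)$ is a linear form in the same variables, again with coefficients at most $C/m$. Thus $E(L_i^2\mid A_{ij}=1)\le C/m$ and $E\sum_ib_iL_i^2\le C$. Cauchy–Schwarz completes the proof of (10).

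The third estimate is
$$\sum(q_{ij}-p_{ij})^2\le Cm^{-2}\big(|b-r|^2|d|^2+|r|^2|d-s|^2\big)=O_P(\Delta).\tag{11}$$

**The fitted probabilities.** Let $\hat p_{ij}$ be the fitted probabilities at $\gamma_0$. By Lemma 10, the fitted odds equal the true odds times $\xi_i\zeta_je^{u_i+v_j}$, with $u_i$ and $v_j$ bounded. Normalize so that $\sum b_iu_i=0$. Then
$$\hat p_{ij}=q_{ij}e^{\tau_{ij}},\qquad\tau_{ij}=u_i+v_j+\varepsilon_{ij},\qquad\varepsilon_{ij}=\log\frac{1-\hat p_{ij}}{1-p_{ij}},$$
and $\tau$ is bounded. By (11),
$$\sum(\hat p_{ij}-p_{ij})^2\le C\|\tau\|^2+O_P(\Delta),\qquad\text{and hence}\qquad\|\varepsilon\|\le o_P(1)\big(\|\tau\|+\sqrt\Delta\big).$$
The normalization gives $\sum q_{ij}(u_i+v_j)^2\asymp\|u\|^2+\|v\|^2$. The missing diagonal is negligible here, because all degrees are $o_P(m)$. So $\|u\|+\|v\|\le C(\|\tau\|+\|\varepsilon\|)$.

The likelihood equations give $\sum_j(\hat p_{ij}-q_{ij})=-\sum_jp_{ij}\xi_i(\zeta_j-1)$, and similarly for columns. By (10) with $k=p$,
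$$\|\tau\|^2/C\le\sum(\hat p_{ij}-q_{ij})\tau_{ij}\le O_P(1)(\|u\|+\|v\|)+C\|\tau\|\,\|\varepsilon\|.$$
Combining these inequalities yields
$$\|u\|^2+\|v\|^2+\sum(\hat p_{ij}-p_{ij})^2=O_P(\Delta).\tag{12}$$

**Proof of (2).** Fix a coordinate of $Z$, and let $z_{ij}$ be its bounded residuals under the true weights. The corresponding coordinates of $S$ and $\nabla\ell_o(\gamma_0)$ are $\sum z_{ij}(A_{ij}-p_{ij})$ and $\sum z_{ij}(A_{ij}-\hat p_{ij})$. The matrix $k_{ij}=p_{ij}(1-p_{ij})z_{ij}$ has zero row and column sums. The identity
$$p_{ij}(1-p_{ij})(\xi_i\zeta_je^{u_i+v_j}-1)=\hat p_{ij}-p_{ij}+\frac{(\hat p_{ij}-p_{ij})^2}{1-\hat p_{ij}}$$
and (12) therefore give
$$\sum z_{ij}(\hat p_{ij}-p_{ij})=\sum k_{ij}(\xi_ie^{u_i}-1)(\zeta_je^{v_j}-1)+O_P(\Delta).$$
Write $\xi_ie^{u_i}-1=(\xi_i-1)+\xi_i(e^{u_i}-1)$, do the same for columns, and expand. By (10), three of the four sums are $O_P(1+\|u\|+\|v\|)$. The fourth is at most $C\|u\|\,\|v\|$ in absolute value. With (12), this proves (2).

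### C.3 From the score to the estimator

For fixed $h$, let $P_h$ have density proportional to $e^{h^TX}$. This is model (1) with covariate parameter $\gamma_h=\gamma_0+\mathcal I^{-1/2}h$. Let $S_h$ and $\mathcal I_h$ be its efficient score and information.

By Lemma 10(b), all log-odds change by $o(1)$, uniformly. Variances of linear statistics thus change by factors $1+o(1)$, and $E_hX=h+o(1)$. Also $\log dP_h/dP=h^TX-|h|^2/2+o(1)$, so $P$ and $P_h$ are mutually contiguous.

The variable $S-E_hS-S_h$ has $P_h$-variance $\mathrm{Var}_h(S)-\mathcal I_h\preceq o(1)\mathcal I$. Applying (2) under $P_h$ and using contiguity, we obtain
$$\mathcal I^{-1/2}\nabla\ell_o(\gamma_h)=X-h+o_P(1).\tag{13}$$

Differentiating the likelihood equations shows that the gradient in $\gamma$ of each fitted log-odds is the residual of $Z_{ij}$ under the fitted weights. It also shows that $-\nabla^2\ell_o(\gamma)$ is the corresponding weighted residual sum of squares. The residuals are bounded by Lemma 10(b). So the fitted weights, and with them the quadratic form $-\nabla^2\ell_o$, vary by factors $1+o(1)$ over shrinking neighbourhoods of $\gamma_0$.

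Together with (13), this gives $-\mathcal I^{-1/2}\nabla^2\ell_o(\gamma_h)\mathcal I^{-1/2}\to\mathrm{Id}$ in probability, uniformly for $h$ in compact sets. Hence
$$\ell_o(\gamma_h)-\ell_o(\gamma_0)=h^TX-|h|^2/2+o_P(1)$$
uniformly on compact sets. Concavity finishes the proof as in Appendix B. ∎

## Appendix D. Proofs of Theorem 4 and Proposition 5

*Proof of Theorem 4(a).* Apply Lemma 9 to each coordinate of $X$. This gives a vector $X^\sharp=X+o_P(1)$ such that $X^\sharp-\mathcal I^{-1/2}T$ is affine in $D$. The law with density proportional to $e^{h^TX^\sharp}$ is therefore of the form (1), with covariate parameter $\gamma_h$.

By Hölder's inequality, all exponential moments of $X^\sharp$ are bounded. So $Ee^{h^TX^\sharp}\to e^{|h|^2/2}$, which gives the expansion. The local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Section 3.11) bounds the local risk of every estimator from below by that of $N(0,\mathrm{Id})$. An estimator with normalized error $X+o_P(1)$ attains this bound, by Le Cam's third lemma. ∎

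*Proof of Theorem 4(b).* We mix over the nuisance parameters, in the spirit of Lindsay (1983). Fix an even number $k$ and let $\gamma_0=1$. Let $\alpha_{0,i}=0$ for $i\le k$ and $\beta_{0,j}=0$ for $j>k$, and let all other node parameters equal $-n$. Outside an event of exponentially small probability, links occur only in the block $i\le k<j$, so we restrict attention to it.

In this block $p_{ij}(1-p_{ij})=w:=e/(1+e)^2$ and $1-2p_{ij}=-Z_{ij}\tanh(1/2)$. The columns of $Z$ sum to zero there, and its rows sum to $0$ or $\pm1$. So $\mathcal I\sim knw$, $\Delta\sim n/2$ and
$$X=\mathcal I^{-1/2}\sum_{i\le k<j}Z_{ij}(A_{ij}-p_{ij})+o_P(1).$$
Choose $k$ with $2kw>K$. Changing all log-odds by $o(1)$ changes $\mathcal I$ and $\Delta$ by factors $1+o(1)$, so such perturbations stay within the stated class.

Suppose that $\tilde\gamma$ has the stated property. Then its normalized error tends to $N(0,1)$ under every alternative $\gamma=1+h\mathcal I^{-1/2}$ with the node parameters fixed. These alternatives form a locally asymptotically normal family with central sequence $X$. The equality case of Hájek's (1970) convolution theorem forces $\mathcal I^{1/2}(\tilde\gamma-1)=X+o_P(1)$.

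Now keep $\gamma=1$, and let $\beta_j=\pm n^{-1/4}$ for $j>k$, with independent fair signs. The likelihood ratio of this mixture is a product of independent factors of mean one:
$$\prod_{j>k}\Big\{1+\frac{(d_j-Ed_j)^2-kw}{2\sqrt n}+O(n^{-1})\Big\}.$$
The mixture is thus contiguous, and its log-likelihood ratio is jointly asymptotically normal with $X$. The limiting covariance is
$$\lim\frac1{2\sqrt{n\mathcal I}}\sum_{i\le k<j}Z_{ij}w(1-2p_{ij})=-\tfrac12\sqrt{kw}\,\tanh(1/2)\ne0.$$
By Le Cam's third lemma, $\mathcal I^{1/2}(\tilde\gamma-1)$ has a normal limit with nonzero mean under the mixture. But it tends to $N(0,1)$ along every sequence of sign vectors, hence uniformly in the signs, hence also under the mixture. This is a contradiction. ∎

*Proof of Proposition 5.* Index coordinates by the pairs $e=(i,j)$ with $i\ne j$. Let $\Pi$ be the orthogonal projection onto the vectors $(\sqrt{w_{ij}}(\phi_i+\psi_j))$, and put
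$$\Gamma=\mathrm{diag}(\sqrt w)(\mathrm{Id}-\Pi)\,\mathrm{diag}(\sqrt w).$$
This matrix is nonrandom. For a unit vector $u$ and $a=(u^TZ_e)$, we have $u^T\mathcal Iu\asymp a^T\Gamma a\le CW$.

By Kirchhoff's theorem, $\Pi_{ee}$ is the probability that $e$ belongs to the $w$-weighted random spanning tree of the bipartite graph of rows and columns. Root any spanning tree and charge each edge to its endpoint farther from the root. By (4), the edge weights of the tree sum to at most $C\Delta$. Hence
$$E\,a^T\Gamma a\ge c_0\,\mathrm{tr}\,\Gamma=c_0\sum_ew_e(1-\Pi_{ee})\ge c_0(W-C\Delta).$$
Since $0\preceq\Gamma\preceq\mathrm{diag}(w)\preceq\mathrm{Id}$,
$$\mathrm{Var}(a^T\Gamma a)\le C(\mathrm{tr}\,\Gamma^2+|\Gamma Ea|^2)\le CW.$$
By polarization, the quadratic form $u\mapsto a^T\Gamma a$ is within $O_P(\sqrt W)$ of its mean, uniformly over unit vectors. The claim follows. ∎
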